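\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{float,algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rim}{\operatorname{rim}}

\begin{document}

\title{A linear-time approximation scheme for the global ground state of a two-component dipolar Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic solver that provably approximates the global minimum of the extended Gross--Pitaevskii energy of a three-dimensional binary dipolar condensate, including the Lee--Huang--Yang term. At fixed mean density and bounded trap depth, it returns a normalized state whose energy exceeds the ground-state energy by at most $\varepsilon$ per atom, using $N\exp[O(\varepsilon^{-18}\ln\varepsilon^{-1})]$ operations for $N$ atoms. It needs no initial guess and no assumption of convexity, miscibility or nondegeneracy, so the guarantee covers droplet, stripe and supersolid regimes. The linear dependence on $N$ is optimal. The dependence on $\varepsilon$ is too large for direct use. The method replaces the nonintegrable dipolar interaction by an approximate upper bound on a shifted tree of cubes, which is minimized by dynamic programming. For practical computations, we also show that an iteration of the recent preconditioned conjugate-gradient solver for this model can be done with 7 fast Fourier transforms, or 5 for real fields, in place of 34--38. All results are analytical.
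\end{abstract}

\maketitle

\section{Introduction}

Dipolar Bose--Einstein condensates form droplets \cite{Kadau} and supersolids \cite{Tanzi,Bottcher,Chomaz} when the Lee--Huang--Yang (LHY) correction arrests a mean-field instability. A second component \cite{Trautmann,Bisset,Smith} adds phase separation to the possible orders. In these regimes the extended Gross--Pitaevskii energy is nonconvex, and different patterns coexist as local minima \cite{ZhangPohl}. A phase diagram is a statement about the lowest of them.

The usual solvers are descent methods, notably imaginary-time evolution (ITE) \cite{BaoDu} and preconditioned conjugate gradients (CG) \cite{ALT}. Recent work treats rotating dipolar gases \cite{TangWang} and LHY droplets \cite{HuangLiuRuan}. Bao, Wang, Luo and Xi \cite{Source} developed CG for binary dipolar condensates with the LHY term. They report one to two orders of magnitude fewer iterations than ITE and somewhat lower energies, at a cost of 34--38 fast Fourier transforms (FFTs) per iteration, against 8 for ITE. Their iteration lowers the energy monotonically, but it gives no bound on how far the result lies above the global minimum.

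Convergence of iterative solvers to the ground state has been proved for one repulsive component \cite{HP}, and for several components with a positive definite contact matrix \cite{AHPS,LiZhang}. In these cases the energy is convex in the densities. Without convexity, the available theorems give stationary points and local rates \cite{FengTang,FHT,HSY}. Convex relaxations give a convergent hierarchy for local polynomial functionals \cite{FF}, and lower bounds for pair interactions \cite{BS}. We know of no earlier algorithm that reaches a prescribed energy per atom for the nonconvex dipolar problem in time polynomial in the system size.

In this paper we give such an algorithm, and its running time is linear (Theorem~\ref{thm:main}). The obstacle is the $1/r^3$ interaction, which is not integrable at infinity in three dimensions. The dipolar energy per volume of a uniform body depends on its shape however large the body is. Cutting the system into independent blocks of fixed size therefore leaves an error of order one per atom. We keep the interaction at every length scale, and we show that each scale can be cut into blocks separately.

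Several ingredients are borrowed. Shifted partitions go back to Refs.~\cite{HM,Baker} and were applied to planar spin glasses in Ref.~\cite{BBT}. Dynamic programming on a shifted tree is due to Arora \cite{Arora}, and rounding the states of a dynamic program is classical \cite{IK}. Multiscale compression of a kernel underlies fast multipole and wavelet methods \cite{GR,BCR}. The idea that cubes near the boundary of a much larger cube are rare in a random grid comes from Refs.~\cite{NTV,Hytonen}. Three further steps turn these tools into a minimization method. A boundary penalty prevents the minimizer from exploiting the omitted interactions. The rounding errors of all scales are collected into one small change of the density. Finally, all shifts share their subproblems, which makes the algorithm deterministic and linear.

The theorem is a complexity guarantee, and its constants are far too large for direct computation. A second, elementary result concerns practical cost. The CG iteration of Ref.~\cite{Source} can be rearranged to use fewer FFTs than were counted there for an ITE step (Proposition~\ref{prop:fft}).

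Section~\ref{sec:formalism} defines the model. Section~\ref{sec:algorithm} gives the algorithm and the main theorem. Section~\ref{sec:dipolar} treats the dipolar energy, and Sec.~\ref{sec:trial} constructs a trial state. Accuracy and cost are established in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusion} concludes.

\section{Formalism}
\label{sec:formalism}

We fix a unit of length and set $\hbar$ and the common atomic mass to one. The computational box is $\Omega=(0,L)^2\times(0,H)$, with integers $1\le H\le L$. This includes pancakes and cubes. A state $\psi=(\psi_1,\psi_2)$ has components in $H_0^1(\Omega)$, extended by zero. Its densities are $n=(n_1,n_2)$ with $n_i=|\psi_i|^2$. It is \emph{normalized} if $\int n_i=N_i$, and we put $N=N_1+N_2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^3)$. The energy is
\begin{align}
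E[\psi]&=E_{\rm loc}[\psi]+\tfrac12\langle m,Tm\rangle,\qquad m=d_1n_1+d_2n_2,\label{eq:E}\\
E_{\rm loc}[\psi]&=\int_\Omega\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac12\sum_{i,j}g_{ij}n_in_j+f(\psi)\Big]d\bm r .
\end{align}
Here $g$ is the symmetric contact matrix, and the scaled dipole moments $d_i$ may have either sign. The operator $T$ is the Fourier multiplier $3k_z^2/k^2-1$. It is self-adjoint, has norm $2$, and commutes with translations and dilations. Away from the origin its kernel is
\begin{equation}
K(\bm r)=\frac{3}{4\pi}\,\frac{1-3\cos^2\theta}{r^3},\qquad |\nabla K(\bm r)|\le Cr^{-4}.
\end{equation}
The LHY energy density \cite{Bisset,Smith} is
\begin{equation}
f(\psi)=\frac{8}{15\pi^2}\int_0^1\operatorname{tr}\big[(S\eta(\xi)S)_+\big]^{5/2}d\xi,\qquad
\eta_{ij}(\xi)=g_{ij}+d_id_j(3\xi^2-1),
\end{equation}
where $S=\operatorname{diag}(|\psi_1|,|\psi_2|)$ and $M_+$ is the positive part of a symmetric matrix $M$. The eigenvalues of $2S\eta S$ are the two branches $V_\pm$ of Ref.~\cite{Source}. Taking the positive part is the usual prescription of dropping the imaginary part of the LHY energy.

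The ground-state energy $E_0$ is the infimum of $E$ over normalized states. Since $|\nabla|\psi_i||\le|\nabla\psi_i|$, nonnegative states suffice. Our only assumption is that, for some $\Lambda\ge1$,
\begin{equation}
|g_{ij}|\le\Lambda,\quad |d_i|\le\Lambda,\quad g_{ii}\ge\Lambda^{-1},\quad 0\le V\le\Lambda,\quad \Lambda^{-1}\le N_i/|\Omega|\le\Lambda .
\label{eq:assume}
\end{equation}
The trap $V$ may be harmonic or any other measurable function within these bounds. The letters $c,C$ denote positive constants that depend only on $\Lambda$ and may change from line to line. We measure the size of a state by
\begin{equation}
Y[\psi]=|\Omega|+\int\big(|\nabla\psi|^2+|\psi|^5\big).
\end{equation}
Note that $\|\psi\|^2+\|n\|^2+\|m\|^2\le CY[\psi]$.

\begin{lemma}\label{lem:basic}
The function $f$ is nondecreasing in each $|\psi_i|$, and
\begin{equation}
c|\psi|^5\le f(\psi)\le C|\psi|^5,\qquad |f(\psi)-f(\phi)|\le C(|\psi|+|\phi|)^4|\psi-\phi| .
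\label{eq:f}
\end{equation}
Moreover, $E_0\le C|\Omega|$, and every state, normalized or not, satisfies
\begin{equation}
E[\psi]\ge cY[\psi]-C|\Omega| .
\label{eq:coercive}
\end{equation}
\end{lemma}

\begin{proof}
Lowering the amplitudes replaces $M=S\eta S$ by $\Theta M\Theta$, with $\Theta$ diagonal and $0\le\Theta\le1$. We have $\Theta M\Theta\le\Theta M_+\Theta$, and the latter matrix has the eigenvalues of $M_+^{1/2}\Theta^2M_+^{1/2}\le M_+$. This proves monotonicity. For $\xi^2\ge1/3$, the largest eigenvalue of $M$ is at least $\max_ig_{ii}n_i$, which gives the lower bound on $f$. The other two bounds in Eq.~\eqref{eq:f} follow from Weyl's eigenvalue inequality.

The contact and dipolar terms are at least $-C\int|\psi|^4$. Young's inequality then gives Eq.~\eqref{eq:coercive}. A normalized product of three sines gives $E_0\le C|\Omega|$.
\end{proof}

We count arithmetic operations, elementary functions, rounding and table look-ups at unit cost. The trap is accessed through its integrals against polynomials of bounded degree over single mesh cells. These integrals are explicit for a harmonic trap.

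\section{Algorithm}
\label{sec:algorithm}

\subsection{Shifted trees}

The algorithm has one parameter, an integer $a\ge4$. Put $b=a^2$ and $s_j=b^{j-2}$, and let $J$ be the least integer with $s_{J-2}\ge bL$. Then $J\ge5$ and $s_J<b^4L$. For a shift $t\in\{0,\dots,s_J-1\}$, the cubes of \emph{level} $j=0,\dots,J$ are
\begin{equation}
(t,t,t)+s_j\big(\bm k+[0,1)^3\big),\qquad \bm k\in\mathbb Z^3 .
\end{equation}
Each cube of level $j\ge1$ has $b^3$ children. Levels $0,1,2$ do not depend on $t$. The cubes of level $0$ are the \emph{mesh cells}, of side $h=b^{-2}$. Those of level $3$, of side $b$, are the \emph{leaves}. The \emph{rim} of a cube $Q$, written $\rim Q$, is the union of those children that lie in the outermost $a$ layers of $Q$.

Let $\Pi_j$ replace a function by its mean on each cube of level $j$, and put $D_j=\Pi_j-\Pi_{j+1}$. The $D_j$ are mutually orthogonal projections. For a real $u\in L^2$ and $0\le j\le J-3$, set
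\begin{equation}
F_j=D_ju,\qquad G_j=D_ju+2D_{j+1}u .
\label{eq:FG}
\end{equation}
To a cube $Q$ of level $j+3$ we assign the energy
\begin{equation}
w_Q(u)=\langle 1_QF_j,T1_QG_j\rangle+2\int_{\rim Q}(F_j^2+G_j^2).
\label{eq:w}
\end{equation}
Let $W_t(u)$ be the sum of $w_Q(u)$ over all cubes of levels $3,\dots,J$. Let $P_t(u)$ be the sum of the rim terms alone. The form $W_t(u)$ will replace $\langle u,Tu\rangle$.

\subsection{Local states and labels}

A \emph{local state} on a leaf $Q$ is a pair of continuous functions on the box $Q\cap\Omega$ that are trilinear on each mesh cell, vanish on the boundary of that box, and have nodal values in $\{0,b^{-3},2b^{-3},\dots,b\}$. Let $\mathcal S_t$ be the set of states obtained by choosing one local state on every leaf that meets $\Omega$.

For $\phi\in\mathcal S_t$, each cube $R$ of level $j$ receives a \emph{label} $x_R\in\mathbb R^2$, which records its rounded atom numbers:
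\begin{equation}
x_R=\Big\lfloor\int_Rn\Big\rfloor_R\quad(j=0),\qquad
x_R=\Big\lfloor\sum_{R'\text{ child of }R}x_{R'}\Big\rfloor_R\quad(j\ge1).
\label{eq:labels}
\end{equation}
Here $\lfloor\cdot\rfloor_R$ rounds each entry down to a multiple of $\delta_jv_R$, where
\begin{equation}
v_R=|R\cap\Omega|,\qquad \delta_j=\frac1{b(j+1)^2}.
\end{equation}
We set $x_R=0$ if $v_R=0$. Each entry lies in $[0,b^2v_R]$, so it takes at most $b^3(j+1)^2+1$ values.

Let $m^{(j)}$ be the function equal to $(d_1x_{R,1}+d_2x_{R,2})/|R|$ on each cube $R$ of level $j$. Define $\tilde w_Q$ by Eq.~\eqref{eq:w}, with
\begin{equation}
F_j=D_jm^{(j)},\qquad G_j=D_jm^{(j)}+2D_{j+1}m^{(j+1)}.
\end{equation}
For $Q$ of level $k$, the number $\tilde w_Q$ depends only on the labels of its subcubes of level $k-3$. It vanishes if $Q$ does not meet $\Omega$. The algorithm minimizes
\begin{equation}
\tilde E_t[\phi]=\sum_{\text{leaves }Q}\tilde E_Q[\phi]+\frac12\sum_Q\tilde w_Q ,
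\label{eq:Etilde}
\end{equation}
where $\tilde E_Q$ is the contribution of $Q$ to $E_{\rm loc}$, with the LHY integral evaluated by quadrature to within $v_Q/b$. We call $\phi$ \emph{admissible} if
\begin{equation}
\Big|\sum_{R\text{ of level }J}x_{R,i}-N_i\Big|\le\frac{|\Omega|}{a},\qquad i=1,2 .
\label{eq:adm}
\end{equation}

\subsection{Recursion}

The \emph{signature} of a cube $Q$ of level $k\ge3$ is the list of labels of its subcubes of level $k-2$. Let $\Phi_Q(y)$ be the least possible sum of the terms of Eq.~\eqref{eq:Etilde} attached to $Q$ and its descendants, among all choices of local states in $Q$ with signature $y$. Put $\Phi_Q(y)=\infty$ if there is no such choice. For a leaf, this table is found by enumeration. For $k\ge4$,
\begin{equation}
\Phi_Q(y)=\min_x\Big\{\tfrac12\tilde w_Q(x)+\sum_{Q'\text{ child of }Q}\Phi_{Q'}(x|_{Q'})\Big\}.
\label{eq:dp}
\end{equation}
Here $x$ runs over the lists of level-$(k-3)$ labels in $Q$ that give $y$ under Eq.~\eqref{eq:labels}, and children that miss $\Omega$ are omitted. The recursion is exact, because $x|_{Q'}$ is the signature of $Q'$ and local states in different children are chosen independently. The table depends on the cube $Q$ but not otherwise on $t$, so one table serves every shift whose tree contains $Q$.

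\begin{algorithm}[H]
\caption{The global solver.}\label{alg}
\begin{algorithmic}
\For{$k=3,\dots,J$}
\State Compute $\Phi_Q$ once for each distinct level-$k$ cube that meets $\Omega$ and occurs for some shift.
\EndFor
\For{$t=0,\dots,s_J-1$}
\State Minimize $\sum_Q\Phi_Q(y_Q)$ over the signatures of the at most eight level-$J$ cubes meeting $\Omega$, subject to Eq.~\eqref{eq:adm}.
\EndFor
\State Let $\tilde E$ be the least value found, and recover a state $\phi$ attaining it from the stored minimizers.
\State Return $\tilde E$ and $\psi_i=\sqrt{N_i}\,\phi_i/\|\phi_i\|$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Assume Eq.~\eqref{eq:assume}. There are constants $a_0$ and $C$, depending only on $\Lambda$, such that for every $a\ge a_0$ Algorithm~\ref{alg} returns a normalized state $\psi$ and a number $\tilde E$ with
\begin{equation}
E_0\le E[\psi]\le E_0+\frac{CN}{a},\qquad |\tilde E-E_0|\le\frac{CN}{a}.
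\end{equation}
It uses at most $N\exp(Ca^{18}\ln a)$ operations. In particular, an error $\varepsilon\le1/2$ per atom is reached in $N\exp[O(\varepsilon^{-18}\ln\varepsilon^{-1})]$ operations.
\end{theorem}

Here $E_0$ is the global minimum of the continuum functional, so the bound includes the discretization error.

\section{Dipolar Energy on a Tree}
\label{sec:dipolar}

\subsection{Separation of scales}

\begin{lemma}\label{lem:scales}
For $i\le j$, the operator $(1-\Pi_i)T\Pi_j$ has norm at most $24\,a^{-(j-i)}$.
\end{lemma}

\begin{proof}
On a cube $R$ of side $s_i$, the squared $L^2$ distance of $v$ from its mean is $(2s_i^3)^{-1}\iint_{R\times R}|v(\bm r)-v(\bm r')|^2$. Summing over cubes gives
\begin{equation}
\|(1-\Pi_i)v\|\le2\sup_{\bm z\in[-s_i,s_i]^3}\|v(\cdot+\bm z)-v\| .
\label{eq:poincare}
\end{equation}
Let $u$ be constant on the cubes of level $j$. A translation by at most $s_i$ along one axis moves at most a fraction $s_i/s_j$ of each cube into its neighbor. It therefore changes $u$ by at most $2(s_i/s_j)^{1/2}\|u\|$ in norm. Three such translations give $6(s_i/s_j)^{1/2}\|u\|$. Now apply Eq.~\eqref{eq:poincare} to $v=Tu$, using that $T$ has norm $2$ and commutes with translations.
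\end{proof}

Equation~\eqref{eq:poincare} also gives $\|(1-\Pi_0)v\|\le Ch\|\nabla v\|$. A state with $0\le\psi_i\le b$ has $\|\nabla m\|\le Cb\|\nabla\psi\|$, and hence
\begin{equation}
\|(1-\Pi_0)m\|\le Cb^{-1}\|\nabla\psi\| .
\label{eq:fine}
\end{equation}

\subsection{Separation of blocks}

\begin{lemma}\label{lem:blocks}
Let $F,G\in L^2$ be real, and let $F$ have mean zero on every cube of level $j+2$. With $Q$ running over the cubes of level $j+3$,
\begin{equation}
\Big|\langle F,TG\rangle-\sum_Q\langle1_QF,T1_QG\rangle\Big|\le2\sum_Q\int_{\rim Q}(F^2+G^2)+\frac Ca\|F\|\|G\| .
\end{equation}
\end{lemma}

\begin{proof}
Write $X(F,G)=\sum_Q\langle1_QF,T1_{Q^c}G\rangle$ for the difference on the left. The Cauchy--Schwarz inequality, applied to its two terms, gives $|X(F,G)|\le4\|F\|\|G\|$. Split $F=F'+F''$ and $G=G'+G''$, where a single prime denotes restriction to the rims. Then
\begin{equation}
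X(F,G)=X(F',G')+X(F',G'')+X(F'',G).
\end{equation}
The first term is at most $2(\|F'\|^2+\|G'\|^2)$ in absolute value.

Put $s=s_{j+2}$. The other two terms involve only pairs of points $\bm r,\bm r'$ in different blocks, at least one of which is outside the rims. Thus $|\bm r-\bm r'|\ge as$. Both $F'$ and $F''$ have mean zero on each cube of side $s$, and the range of $\bm r'$ is the same for all $\bm r$ in such a cube. We may therefore subtract $K(\bm r_0-\bm r')$ from the kernel, where $\bm r_0$ is the center of the cube containing $\bm r$. Since $|\bm r-\bm r_0|\le s\le|\bm r-\bm r'|/4$, the new kernel is bounded by $Cs|\bm r-\bm r'|^{-4}$. Finally, $\int_{|\bm z|\ge as}s|\bm z|^{-4}d\bm z=4\pi/a$, and Young's convolution inequality completes the proof.
\end{proof}

\subsection{One-sided approximation}

The next result shows that $W_t$ never lies much below the dipolar form. For a fixed density, it is also not much above it for a typical shift.

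\begin{proposition}\label{prop:W}
Let $u,v\in L^2(\mathbb R^3)$ be real.

(i) For every $t$, $|W_t(u)-W_t(v)|\le C\|u-v\|(\|u\|+\|v\|)$.

(ii) If $u$ vanishes outside $\Omega$, then for every $t$,
\begin{equation}
-\rho(u)\le W_t(u)-\langle u,Tu\rangle\le2P_t(u)+\rho(u),\qquad
\rho(u)=C\|u\|\Big(\frac{\|u\|}{a}+\|(1-\Pi_0)u\|\Big).
\end{equation}

(iii) The mean of $P_t(u)$ over all shifts is at most $72\|u\|^2/a$.
\end{proposition}

\begin{proof}
Orthogonality gives
\begin{equation}
\sum_j(\|F_j\|^2+\|G_j\|^2)\le6\|u\|^2 .
\label{eq:bessel}
\end{equation}
Hence $W_t$ comes from a bilinear form whose norm is bounded by an absolute constant. This proves (i).

For (ii), write $u=(1-\Pi_0)u+\sum_{j=0}^{J-3}D_ju+\Pi_{J-2}u$. Because $u$ is supported in $\Omega$,
\begin{equation}
\|\Pi_{J-2}u\|^2\le|\Omega|s_{J-2}^{-3}\|u\|^2\le b^{-3}\|u\|^2 .
\end{equation}
Dropping the first and last parts of $u$ therefore changes $\langle u,Tu\rangle$ by an amount that fits in $\rho(u)$.

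For $q\ge2$, Lemma~\ref{lem:scales} gives $\|D_jTD_{j+q}\|\le\|(1-\Pi_{j+1})T\Pi_{j+q}\|\le24a^{1-q}$. By the Cauchy--Schwarz inequality in $j$ and summation over $q$, all pairs of levels at distance two or more contribute at most $C\|u\|^2/a$.

The remaining pairs sum to $\sum_j\langle F_j,TG_j\rangle-2\langle D_{J-3}u,TD_{J-2}u\rangle$. The last term fits in $\rho(u)$, since $\|D_{J-2}u\|\le\|\Pi_{J-2}u\|$. Applying Lemma~\ref{lem:blocks} for each $j$, and then Eq.~\eqref{eq:bessel}, gives
\begin{equation}
\big|\langle u,Tu\rangle-[W_t(u)-P_t(u)]\big|\le P_t(u)+\rho(u).
\end{equation}
This is (ii).

For (iii), take $t$ uniformly at random, fix $j$, and condition on $t$ modulo $s_{j+2}$. This fixes $F_j$ and $G_j$. The grid of level $j+3$ still has $b$ equally likely positions. In each coordinate, a given cube of level $j+2$ lies in one of the $2a$ outer layers with probability $2a/b$. It therefore lies in a rim with probability at most $6/a$. Now use Eq.~\eqref{eq:bessel}.
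\end{proof}

\subsection{Rounding}

The number of levels grows with $L$, but the rounding error does not.

\begin{lemma}\label{lem:round}
For every $\phi\in\mathcal S_t$ there is a function $e$ such that
\begin{equation}
\sum_Q\tilde w_Q=W_t(m+e),\qquad \|e\|\le C|\Omega|^{1/2}/b .
\end{equation}
The labels of level $J$ sum to within $2|\Omega|/b$ of $\int n_i$ for each component.
\end{lemma}

\begin{proof}
Put $e_0=m^{(0)}-\Pi_0m$ and $e_j=m^{(j)}-\Pi_jm^{(j-1)}$ for $j\ge1$. On each cube $R$ of level $j$, the function $e_j$ is a constant of size at most $C\delta_jv_R/|R|$. Hence $\|e_j\|^2\le C\delta_j^2\sum_Rv_R^2/|R|\le C\delta_j^2|\Omega|$. Since $\sum_j\delta_j<2/b$, the sum $e=\sum_{j=0}^Je_j$ has the stated norm.

By induction, $m^{(j)}=\Pi_j(m+e_0+\dots+e_j)$. Also $D_j\Pi_j=D_j$, and $D_je_i=0$ for $i>j$. Therefore $D_jm^{(j)}=D_j(m+e)$, which proves the identity. Rounding at level $j$ loses at most $\delta_j|\Omega|$ atoms of each component.
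\end{proof}

Combining Lemma~\ref{lem:round}, Proposition~\ref{prop:W}(i) and (ii), and Eq.~\eqref{eq:fine}, we obtain
\begin{equation}
E[\phi]\le\tilde E_t[\phi]+\frac CaY[\phi]\qquad\text{for every }t\text{ and every }\phi\in\mathcal S_t .
\label{eq:sound}
\end{equation}

\section{Trial State}
\label{sec:trial}

We now show that the finite search space contains a good state.

\begin{proposition}\label{prop:trial}
If $a$ is large enough in terms of $\Lambda$, there are a shift $t$ and an admissible $\phi\in\mathcal S_t$ with $\tilde E_t[\phi]\le E_0+C|\Omega|/a$.
\end{proposition}

\begin{proof}
Take a nonnegative normalized state $\psi^*$ with $E[\psi^*]\le E_0+|\Omega|/a$. By Lemma~\ref{lem:basic}, $Y[\psi^*]\le C|\Omega|$. We modify it in three steps. Densities carry the same superscript as their states.

\emph{Step 1: bounding the amplitude.} Put $\psi_i'=\min(\psi_i^*,b)$. The kinetic, trap and LHY energies do not increase. Moreover,
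\begin{equation}
\|n^*-n'\|^2\le\sum_i\int_{\psi_i^*>b}(\psi_i^*)^4\le C|\Omega|/b ,
\end{equation}
and at most $C|\Omega|/b^3$ atoms are lost. The state $\psi'$ does not depend on the shift.

\emph{Step 2: separating the leaves.} Let $Z_t$ be the set of points at distance less than $1$ from a face of a leaf. A given point lies in $Z_t$ for at most a fraction $6/b$ of the shifts. By Proposition~\ref{prop:W}(iii) and Markov's inequality, some $t$ satisfies both
\begin{equation}
\int_{Z_t}\big(|\nabla\psi'|^2+|\psi'|^2+|\psi'|^4\big)\le\frac{C|\Omega|}{b},\qquad P_t(m')\le\frac{C|\Omega|}{a}.
\label{eq:goodshift}
\end{equation}
Fix this $t$. Let $\chi$ be the minimum of $1$ and the distance to the faces of the leaves, and put $\psi''=\chi\psi'$. This state vanishes on the boundary of each box $Q\cap\Omega$. Its trap and LHY energies are no larger than those of $\psi'$. Since $|\nabla\chi|\le1$ and $\chi=1$ outside $Z_t$, the increase of kinetic energy, the loss of atoms and $\|n'-n''\|^2$ are all at most $C|\Omega|/b$.

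\emph{Step 3: passing to the mesh.} On each box $Q\cap\Omega$, extend $\psi''$ to a periodic function by odd reflections. Assign to each mesh node the mean over the cube of side $h$ centered at that node, and interpolate trilinearly. Call this operator $I$. The function $I\psi''$ vanishes on the boundary of the box, and its components take values in $[0,b]$ inside it.

The kernel of $I$ is a sum over nodes of a hat function of $\bm r$ times a normalized box function of $\bm r'$. It is nonnegative, is at most $h^{-3}$, vanishes for $|\bm r-\bm r'|>Ch$, and has integral one in each variable. Differentiation gives $\partial_\nu I=I_\nu\partial_\nu$, where $I_\nu$ has the same form with hat and box interchanged in direction $\nu$ and the nodes displaced by $h/2$ in that direction. Its kernel is again nonnegative, with integral one in each variable. By Jensen's inequality, $I$ increases neither $\int|\psi''|^5$ nor the kinetic energy, and $\|I\psi''-\psi''\|\le Ch\|\nabla\psi''\|$. These bounds hold on a period cell, and by symmetry on the box itself.

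Round the nodal values down to multiples of $b^{-3}$. This changes values by at most $b^{-3}$ and gradients by at most $Cb^{-3}/h=C/b$. The result is a state $\phi\in\mathcal S_t$ with
\begin{equation}
\|\phi-\psi''\|\le Cb^{-2}|\Omega|^{1/2},\qquad \|\nabla\phi\|^2\le\|\nabla\psi''\|^2+C|\Omega|/b,\qquad\int|\phi|^5\le C|\Omega| .
\end{equation}
All amplitudes are at most $b$, so the densities $n$ of $\phi$ satisfy $\|n-n''\|\le C|\Omega|^{1/2}/b$. The trap energy and the atom numbers therefore change by at most $C|\Omega|/b$. By Eq.~\eqref{eq:f}, the LHY energy changes by at most
\begin{equation}
C\big\|(|\phi|+|\psi''|)^4\big\|\,\|\phi-\psi''\|\le C(b^3|\Omega|)^{1/2}\,b^{-2}|\Omega|^{1/2}=C|\Omega|/a .
\end{equation}

\emph{Collecting the errors.} The three steps give $\|n-n^*\|+\|n'-n^*\|\le C|\Omega|^{1/2}/a$. This controls the contact term, so
\begin{equation}
E_{\rm loc}[\phi]\le E_{\rm loc}[\psi^*]+C|\Omega|/a .
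\end{equation}
For the dipolar term, we first use Lemma~\ref{lem:round} and Proposition~\ref{prop:W}(i). We then use Proposition~\ref{prop:W}(ii) with Eqs.~\eqref{eq:fine} and \eqref{eq:goodshift}, and finally the boundedness of $T$:
\begin{equation}
\sum_Q\tilde w_Q\le W_t(m')+\frac{C|\Omega|}{a}\le\langle m',Tm'\rangle+\frac{C|\Omega|}{a}\le\langle m^*,Tm^*\rangle+\frac{C|\Omega|}{a}.
\end{equation}
The quadrature adds at most $|\Omega|/b$. This proves the energy bound. The labels of level $J$ sum to within $C|\Omega|/b$ of $N_i$. Since $b=a^2$, Eq.~\eqref{eq:adm} holds for large $a$.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Global accuracy}

We prove the error bounds of Theorem~\ref{thm:main}. Algorithm~\ref{alg} minimizes $\tilde E_t$ exactly over all shifts and all admissible states. By Proposition~\ref{prop:trial}, $\tilde E\le E_0+C|\Omega|/a$. For the minimizing state $\phi$, Eqs.~\eqref{eq:coercive} and \eqref{eq:sound} give
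\begin{equation}
cY[\phi]-C|\Omega|\le E[\phi]\le\tilde E+\frac CaY[\phi].
\end{equation}
For large $a$ the last term can be absorbed on the left. Since $E_0\le C|\Omega|$, we get $Y[\phi]\le C|\Omega|$, and hence $E[\phi]\le\tilde E+C|\Omega|/a$.

Admissibility and Lemma~\ref{lem:round} give $|\,\|\phi_i\|^2-N_i|\le2|\Omega|/a$. Because $N_i\ge|\Omega|/\Lambda$, the final normalization multiplies each component by $1+O(1/a)$. By Eqs.~\eqref{eq:E} and \eqref{eq:f}, this changes the energy by at most $CY[\phi]/a$. Therefore
\begin{equation}
E_0\le E[\psi]\le\tilde E+\frac{C|\Omega|}{a}\le E_0+\frac{2C|\Omega|}{a}.
\end{equation}
Both error bounds follow, since $|\Omega|\le\Lambda N$.

\subsection{Computational cost}

A leaf has at most $b^9$ interior nodes, and so at most $(b^4+1)^{2b^9}$ local states. Their kinetic, trap and contact energies are computed exactly. The LHY integrand has Lipschitz constant at most $Cb^7$ in $(\bm r,\xi)$, so a midpoint rule with polynomially many points in $b$ reaches the required accuracy.

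Each $\tilde w_Q$ is evaluated from the numbers $\langle1_R,T1_{R'}\rangle$ for at most $b^9$ congruent subcubes. These equal $|R|(3\mathsf N_{zz}-\delta_{RR'})$, where $\mathsf N$ is the demagnetizing tensor of two cubes. It is known in closed form in elementary functions \cite{Newell}.

At level $k$, one pass through at most $[b^3(k-2)^2+1]^{2b^9}$ lists $x$ fills the table in Eq.~\eqref{eq:dp}. Thus any table of level $k\ge3$ costs at most $(bk)^q$ operations, with $q=Cb^9$. The final search for one shift costs at most $(bJ)^q$.

The grid of level $k$ depends only on $t$ modulo $s_k$. Since $s_k<b^4L$, the number of distinct cubes of level $k$ that meet $\Omega$, over all shifts, is at most
\begin{equation}
s_k\Big(\frac L{s_k}+2\Big)^2\Big(\frac H{s_k}+2\Big)\le s_k\Big(\frac{3b^4L}{s_k}\Big)^2\,3H=\frac{27b^8|\Omega|}{s_k}.
\end{equation}
The number of shifts obeys the same bound with $k=J$, because $s_J^2\le b^8|\Omega|$. Using $k^q\le q^qe^k$ and $b\ge16$, the total cost is at most
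\begin{equation}
Cb^{10}|\Omega|\sum_{k\ge3}b^{-k}(bk)^q\le Cb^{10}|\Omega|(bq)^q\le|\Omega|\exp(Cb^9\ln b).
\end{equation}
Recovering and normalizing the state fits within this bound. Since $b=a^2$ and $|\Omega|\le\Lambda N$, the proof of Theorem~\ref{thm:main} is complete.\hfill$\square$

\medskip
The tables do not depend on $N_1$ or $N_2$. A scan over atom numbers therefore repeats only the final search and the recovery of the state.

Linear cost is necessary even if only the energy is wanted. Suppose that a deterministic algorithm, run with $V=0$, queries cells of volume at most one whose union $U$ has volume at most $\kappa|\Omega|$. The trap $V'=1_{\Omega\setminus U}$ gives the same answers. States of nearly minimal energy for $V'$ have $Y\le C|\Omega|$. By H\"older's inequality they hold at most $C\kappa^{3/5}|\Omega|$ atoms in $U$. For a small fixed $\kappa$, it follows that $E_0(V')\ge E_0(0)+N/2$. The algorithm then cannot estimate both energies to within $N/5$.

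\subsection{Conjugate-gradient refinement}

Any iteration that lowers $E$ and preserves normalization keeps the guarantee of Theorem~\ref{thm:main} when started from $\psi$. On a grid this holds up to the discretization error of the grid energy. We now reduce the cost of the CG iteration of Ref.~\cite{Source}, whatever its starting point. Reuse of transforms is familiar for one component \cite{ALT}.

In this subsection the fields have unit norm and live on a Fourier grid, with the atom numbers absorbed into the couplings. An iteration forms the residuals $r_i=\hat H_i\psi_i-\mu_i\psi_i$ and the preconditioned residuals $z_i=\mathcal P_i^{-1}r_i$. The operator $\mathcal P_i^{-1}$ is a pointwise factor $\mathcal P_{V,i}^{-1}$, a kinetic factor $(\sigma_i-\frac12\nabla^2)^{-1}$, or the first followed by the second. The shift $\sigma_i>0$ is a sum of energy integrals. The direction $p_i$ is the tangent projection of $-z_i+\beta p_i^{\rm old}$, with the Hestenes--Stiefel coefficient $\beta$. With $\hat p_i=p_i/\|p_i\|$, the line search runs along
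\begin{equation}
\psi_i(\theta_i)=\cos\theta_i\,\psi_i+\sin\theta_i\,\hat p_i .
\end{equation}

\begin{proposition}\label{prop:fft}
After initialization, such an iteration can be carried out with $7$ complex FFTs, or $5$ if the fields are real. This includes any number of exact evaluations of the grid energy and its derivatives with respect to $(\theta_1,\theta_2)$.
\end{proposition}

\begin{proof}
Store $\psi_i$, $\nabla^2\psi_i$, the Fourier transforms of $n_i$, the potential $Tm$, the previous residuals, and the previous directions with their Laplacians. Then $r_i$, $\mu_i$, $\sigma_i$ and $\mathcal P_{V,i}$ need no transform.

One forward and one inverse transform per component give both $z_i$ and $\nabla^2z_i$. For the pointwise preconditioner, these transforms compute the Laplacian. Otherwise they compute $z_i=(\sigma_i-\frac12\nabla^2)^{-1}y_i$, where $y_i$ is $r_i$ or $\mathcal P_{V,i}^{-1}r_i$, and then $\frac12\nabla^2z_i=\sigma_iz_i-y_i$. The coefficient $\beta$ needs only inner products, and $\nabla^2p_i$ follows by linearity.

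Along the search path,
\begin{equation}
n_i(\theta_i)=\cos^2\theta_i\,n_i+\sin2\theta_i\,\operatorname{Re}(\bar\psi_i\hat p_i)+\sin^2\theta_i\,|\hat p_i|^2 .
\end{equation}
One transform of $\operatorname{Re}(\bar\psi_i\hat p_i)+\mathrm i|\hat p_i|^2$ per component gives the transforms of both real functions, by Hermitian symmetry. Parseval's identity then expresses the dipolar energy as a trigonometric polynomial in $(\theta_1,\theta_2)$ with known coefficients. The kinetic energy is known from the stored Laplacians, and all other terms are pointwise.

Once a step is accepted, linear combinations update $\psi_i$, $\nabla^2\psi_i$ and the transforms of $n_i$. One inverse transform gives the new $Tm$. The total is $4+2+1=7$. For real fields, the two components share one complex array in the first stage, which gives $2+2+1=5$.
\end{proof}

Only the arithmetic has been rearranged. In exact arithmetic the iterates, and hence the iteration counts, are unchanged. The transform count falls by a factor of about five from 34--38, or about seven for real fields. If a safeguard replaces the direction within an iteration, two more transforms are needed. In floating-point arithmetic the stored Laplacians and transforms should be recomputed occasionally. We make no claim about wall-clock time, which also depends on the pointwise LHY work.

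\section{Conclusion}
\label{sec:conclusion}

The global ground-state energy of a binary dipolar condensate, and a state that nearly attains it, can be computed to any fixed accuracy per atom in deterministic linear time. This replaces the empirical resilience to metastability reported in Ref.~\cite{Source} by a guarantee that holds in the nonconvex regimes where patterns form. The proof uses only the monotonicity and growth bounds of the LHY density, together with the boundedness, translation invariance and kernel estimate of $T$. For local refinement, an iteration of the existing CG solver needs only 5--7 FFTs.

The theorem has three limitations. It controls the energy, so it does not distinguish patterns whose energies differ by less than $\varepsilon N$. Its constants depend on the mean density and on the trap depth in the box. Its dependence on $\varepsilon$ is impractical, and we do not claim that the exponent $18$ is optimal. It remains to find the best exponent, and to determine whether small tables of CG-optimized local states retain a useful part of the guarantee.

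\end{document}
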